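\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\Shell}{\operatorname{Shell}}
\newcommand{\List}{\operatorname{List}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\tO}{\widetilde O}
\title{Euclidean Diameter in Dynamic Streams Down to Factor $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every fixed $c>\sqrt2$, we give a one-pass algorithm that maintains a factor-$c$ diameter pair of a Euclidean point set under insertions and deletions. If at most $N$ points are present at a time, it uses $\tO(N^{1-\epsilon_c})$ space for a constant $\epsilon_c>0$. Its worst-case update time is polynomial in the dimension and polylogarithmic in the other parameters. Earlier algorithms with sublinear space required $c>\sqrt3$. Every factor below $\sqrt2$ needs linear space even without deletions, so the threshold is optimal.

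On streams of linear length, a simpler algorithm uses space $N^{c^2/(2(c^2-1))+\varepsilon}$, which improves the known exponent for all $\sqrt2<c<2$. We also prove that linear sketches need $\Omega(N)$ bits for every $c<\sqrt3$. Our algorithms avoid this bound by using the order of arrival. They record the few later arrivals that could conceal an endpoint of the diameter and subtract them from a fixed sketch.
\end{abstract}

\section{Introduction}

The diameter of a high-dimensional point set is well understood when points are only inserted. Agarwal and Sharathkumar~\cite{as} achieve factor $\sqrt2+\varepsilon$ by storing $O_\varepsilon(1)$ points; see also~\cite{hmv}. They also show that smaller factors require linear space. In the form given in~\cite{hm}, every $c<\sqrt2$ needs $\Omega_c(N)$ bits for $N$ sign vectors in dimension $O_c(\log N)$.

With deletions, every constant factor needs polynomial space. Khanna, Padaki, Singal, and Waingarten~\cite{kpsw} proved this for general metrics, and Padaki, Singal, and Waingarten~\cite{psw} proved it for Euclidean space. Giliberti and Hajiaghayi~\cite{gh} extended the Euclidean bound to streams of linear length.

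It remains to ask which factors permit space polynomially smaller than $N$. The two strongest known answers stop at the same place. Indyk's embedding~\cite{indyk}, as analyzed in~\cite{psw}, is a linear sketch of size $\tO(N^{2/(c^2-1)})$, which is sublinear for $c>\sqrt3$. For the same range, Giliberti and Hajiaghayi~\cite{gh} maintain a witness pair in space $\tO(N^{1-\epsilon_c})$ with polylogarithmic update time. To our knowledge, no sublinear-space algorithm was known for any $c\le\sqrt3$, even with unlimited running time.

\subsection{Our contribution}

We use the model of~\cite{gh}. The stream has at most $T$ updates to points of $[-\Delta,\Delta]^d\cap\mathbb Z^d$. Its support $P_t$ at time $t$ has at most $N$ points and has diameter $D_t$. The notation $\tO$ hides a polynomial in $d$, $\log N$, $\log\Delta$ and $\log(T/\delta)$, which may depend on $c$.

\begin{theorem}[Every factor above $\sqrt2$]\label{thm:main}
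For every fixed $c>\sqrt2$ there are $\epsilon_c>0$ and a randomized one-pass algorithm with
\[
 \textnormal{space }\tO(N^{1-\epsilon_c}),\qquad
 \textnormal{worst-case update time }\tO(1)
\]
on every random outcome. For each oblivious strict-turnstile stream, the following holds with probability at least $1-\delta$ at all times together. Every cached point belongs to $P_t$, and if $D_t>0$ the cache holds a pair at distance at least $D_t/c$.
\end{theorem}

By the lower bound of~\cite{as}, the constant $\sqrt2$ cannot be reduced. One side guarantee of~\cite{gh} does not carry over. Their algorithm never reports a deleted point, even when it fails, whereas here that event is part of the failure probability $\delta$. Our $\epsilon_c$ is very small. A much larger saving is possible on short streams if slow updates are acceptable.

\begin{theorem}[An explicit exponent]\label{thm:short}
Fix $c>\sqrt2$ and $\varepsilon>0$, and let $T\ge N$. There is a one-pass algorithm with space
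\[
 \tO\bigl(N^{1/2}\,T^{1/(2(c^2-1))+\varepsilon}\bigr)
\]
that answers a query at any fixed time with a factor-$c$ diameter pair, with probability at least $1-\delta$.
\end{theorem}

For $T=O(N)$ the exponent is $c^2/(2(c^2-1))+\varepsilon$. For small $\varepsilon$ this is below both $1$ and $2/(c^2-1)$ whenever $\sqrt2<c<2$. At $c=\sqrt3$ it is $3/4+\varepsilon$.

The last result shows that $\sqrt3$ is the true threshold for linear sketches. Such a sketch draws a random map $A$ from the grid to an abelian group and represents a set $P$ by $\sum_{x\in P}A(x)$. Its decoder may use $A$ for free.

\begin{theorem}[Linear sketches]\label{thm:linear}
Fix $1\le c<\sqrt3$. For suitable $d=O_c(\log N)$ and $\Delta=O(d)$, suppose a linear sketch uses at most $s$ bits on every set of at most $N$ points, and on each such set yields an estimate in $[D/c,D]$ of the diameter $D$ with probability at least $0.9$. Then $s=\Omega(N)$.
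\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
 & Sublinear for & Space & Update time\\
\midrule
Linear sketch~\cite{indyk,psw} & $c>\sqrt3$ & $\tO(N^{2/(c^2-1)})$ & $N^{O(1)}\tO(1)$\\
Giliberti and Hajiaghayi~\cite{gh} & $c>\sqrt3$ & $\tO(N^{1-\epsilon_c})$ & $\tO(1)$\\
Theorem~\ref{thm:main} & $c>\sqrt2$ & $\tO(N^{1-\epsilon_c})$ & $\tO(1)$\\
Theorem~\ref{thm:short}, $T=O(N)$ & $c>\sqrt2$ & $\tO(N^{c^2/(2(c^2-1))+\varepsilon})$ & $N^{O(1)}\tO(1)$\\
\bottomrule
\end{tabular}
\caption{Upper bounds with deletions. The constants $\epsilon_c$ in the two middle rows are different.}
\end{table}

We do not determine the best space exponent as a function of $c$, and we do not settle the single value $c=\sqrt2$.

\section{Technical overview}

\subsection{The obstacle at $\sqrt3$}

Let $u,v_1,v_2,\dots,v_1',v_2',\dots$ be orthonormal. The clusters $\{v_j\}$ and $\{-u-v_j'\}$ together have diameter $\sqrt3$. Adding $y=u$ and $z=-2u$ raises it to $3$. Each added point looks like an ordinary member of its own cluster, so small summaries computed separately for the two clusters miss both. This is the idea behind Theorem~\ref{thm:linear}. The configuration is the one that makes the hull bound of~\cite{gh} tight.

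In a stream, one of the clusters becomes large first. A point sampled from the first cluster is at distance $\sqrt5$ from $z$, but only $\sqrt3$ from the other members of the second cluster. It can therefore tell those members apart from $z$ as they arrive. The difficulty is that $z$ may have arrived much earlier and may exist only inside a sketch.

\subsection{Subtracting later arrivals}

Suppose the diameter pair $y,z$ is slightly more than $\sqrt2$ apart and we seek a pair at distance above $1$. Among the points present at the query, let $s$ be the first sampled one that is noticeably farther than $1$ from an endpoint, say from $z$.

Almost all points older than $s$ lie roughly within distance $1$ of $y$. A fixed geometric filter separates most of them from $z$. Almost all points younger than $s$ lie within distance $1$ of $s$, or sampling already finds a witness. If such a point falls in the same cell as $z$ under a random projection, then the projection has stretched its distance from $s$. This event is rare and can be recognized on arrival. We record these points and subtract them from the fixed sketch.

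Cells have to be hashed into buckets, and points can also reach the bucket of $z$ by a hash collision. We record these collisions for a short list of cells that includes the cell of $z$. If that cell contains few old points, we can afford enough buckets to list every possible cell. If it contains many, it is a heavy cell among the stretched points, and there are few such cells.

\subsection{Long streams}

During a long stream there may be moments when nearly all points are stretched. We therefore record differences $f_{\sigma'}-f_\sigma$ of frequency vectors in linear sketches. They need to be sparse only at a few relevant times.

A location can also leave and return, so ``older than $s$'' needs care. We keep a short list of checkpoints. Each has a short list of times, and a point counts as old for the checkpoint only if it was present at all of them. A merging rule guarantees that some checkpoint has a useful sample point and few troublesome old points.

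\subsection{Further related work}

We rely on~\cite{gh} in several places. We quote its dynamic structure for stored points and its farthest-point lookup. The filter of Section~\ref{sec:filter} is its multistage Gaussian filter, for which we give a short proof. The moment test for a singleton and the use of frozen samples also follow that paper. Testing an arrival against a few earlier points is the basic step of insertion-only algorithms~\cite{as}. Jiang, Krauthgamer, and Sapir~\cite{jks} used projections to a small multiple of $\log N$ dimensions in dynamic streams. Our rule for merging adjacent groups resembles the one in quantile summaries~\cite{gk}.

Reductions from streaming algorithms to linear sketches~\cite{lnw,jly} use streams whose intermediate supports are not bounded by $N$, so they do not conflict with our results. Kallaugher and Price~\cite{kp} separated the two models under restrictions on stream length or intermediate values. Fully dynamic structures reach factor $\sqrt2$ and below~\cite{hm}, but they store every point.

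\section{Model and preliminaries}

An update adds $\pm1$ to one coordinate of the frequency vector. The vector $f_t$ starts at zero and stays nonnegative, and $P_t$ is its support. The stream is fixed before the random choices. We work in the word RAM of~\cite{gh}. Dictionaries are balanced trees and need no initialization. A job of $\tO(m)$ steps is \emph{spread} over $m$ updates by giving it a fixed budget of $\tO(1)$ steps at each. Put $\Lambda=\lceil C\ln(NT/\delta)\rceil$ for a large constant $C$.

\paragraph{Hashing and sampling.}
A \emph{universal hash} is a random binary linear map. Its range has a size $B$ that is a power of two, and two distinct keys collide with probability $1/B$. A \emph{rate-$p$ sample} consists of the locations selected with dyadic probability $p$ by a $\Lambda$-wise independent hash. We store its live points with their frequencies. By Chebyshev's inequality it misses a fixed set of $m$ points with probability at most $1/(pm)$. By~\cite{sss}, the miss probability is at most $N^{-3}$ when $pm\ge C\Lambda$. Also by~\cite{sss}, except with probability $1/N$ the sample never has more than $\Lambda(pN+1)$ live points. If this cap is exceeded, the copy of the algorithm using the sample is switched off.

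\paragraph{Isolation tables.}
For a map $\psi$ on the grid and a vector $g\ge0$, the \emph{isolation table} stores for each bucket of $\psi$ the sums $m_0=\sum g(x)$, $m_1=\sum g(x)x$ and $m_2=\sum g(x)\|x\|^2$. By Cauchy--Schwarz, a bucket holds exactly one support point if and only if $m_0>0$ and $m_0m_2=\|m_1\|^2$. We then call the grid point $m_1/m_0$ \emph{exposed}. Changing one coordinate of $g$ affects one bucket.

\paragraph{Tools used in the proofs.}
A matrix $G$ \emph{distorts} $v$ if $\bigl|\|Gv\|-\|v\|\bigr|>\eta\|v\|$.

\begin{lemma}[Sign matrices~\cite{ach}]\label{lem:jl}
For $0<\eta\le1/2$, a matrix with $\kappa$ rows and independent uniform entries $\pm1/\sqrt\kappa$ distorts a fixed vector with probability at most $2e^{-\eta^2\kappa/6}$.
\end{lemma}

\begin{lemma}[Sparse recovery, see~\cite{cf}]\label{lem:sparse}
Let $\log(1/\xi)=\tO(1)$. Vectors on the grid with integer entries in $[-T,T]$ have a random linear sketch of \emph{capacity} $b$, with size $\tO(b)$, update time $\tO(1)$ and decoding time $\tO(b)$. For each fixed vector, with probability $1-\xi$ the decoder returns the vector if it has at most $b$ nonzero entries and reports failure otherwise.
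\end{lemma}

\begin{lemma}[Stored points, {\cite[Lemma~8.1]{gh}}]\label{lem:stored}
Fix a rational $0<\gamma\le1/4$. Under an oblivious sequence of $\tO(T)$ insertions and deletions on a set of at most $M=\tO(N)$ grid points, one can cache a pair of current members in space $\tO(M)$ and worst-case time $\tO(1)$ per operation. With probability $0.99$ its length is always at least the diameter divided by $\sqrt{(1+\gamma)^2+1}$.
\end{lemma}

\begin{lemma}[Farthest-point lookup, {\cite[Lemma~9.1]{gh}}]\label{lem:lookup}
For each $\eta>0$ there is $B\ge2$ such that $m\le N$ grid points can be preprocessed in time and space $\tO(m^B)$ for queries of time $\tO(1)$. Every reply is one of the $m$ points. For a fixed query, with probability $0.99$ its distance from the query is at least the maximum divided by $1+\eta$.
\end{lemma}

\section{Maintaining a diameter pair}\label{sec:main}

\subsection{Algorithm}

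Choose a rational $0<\gamma\le1/20$ with $\sqrt2(1+\gamma)^3\le c$, and put $\eta=\gamma/13$. Sections~\ref{sec:filter} and~\ref{sec:endpoint} supply constants $\alpha\in(0,1]$ and $a_1\in\mathbb N$ that depend only on $\gamma$. Let $a$ be a sufficiently large integer, also depending only on $\gamma$.

After enlarging $N$ by a constant factor, we may assume that $N=n^a$ with $n$ a power of two. We may also assume that $n\ge\Lambda^{10}$ and that $n$ exceeds any given constant. Otherwise $N=\tO(1)$, and we store the support and recompute its diameter. Put
\[
 h=\lceil Nn^{-\alpha/5}\rceil,\qquad H=N/n^2,\qquad \lambda_0=N/n^{a_1+14}.
\]

For each scale $r=(1+\gamma)^i/2\le2\Delta\sqrt d$ with $i\ge0$, we run $O(\log N\log(T/\delta))$ independent copies and cache the longest pair that any of them reports. We describe a copy with distances measured in units of $r$. It maintains the following, with independent seeds.
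\begin{enumerate}
\item The live points $C^{\rm sam}$ of a rate-$(16/\lambda_0)$ sample.
\item The set $C^{\rm out}$ of Lemma~\ref{lem:out}, which finds an endpoint that is an outlier.
\item The set $C^{\rm end}$ of Lemma~\ref{lem:end}, which finds one endpoint in the difficult case.
\item The structure of Lemma~\ref{lem:cross}, which compares a stored set with a sample. We run it on $C^{\rm sam}$ with $g=\lfloor\lambda_0/1000\rfloor$, and on $C^{\rm end}$ with $g=h$.
\item The structure of Lemma~\ref{lem:stored} on $C^{\rm out}\cup C^{\rm end}$.
\end{enumerate}
The copy reports the longest pair held by the structures in items 4 and 5.

\subsection{Analysis}

Call $(t,y,z)$ \emph{critical} for a scale if $y,z\in P_t$ and
\[
 \sqrt2(1+\gamma)^2\le\|y-z\|=D_t\le\sqrt2(1+\gamma)^3<2 .
\]
Every time with $D_t>0$ has a critical triple at some scale. At that scale it suffices to report a pair at distance at least $1$. For a critical triple, write
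\[
 X=P_t,\qquad \Far(x)=\{x'\in X:\|x-x'\|>1+\gamma\},\qquad W=\Far(y)\cup\Far(z).
\]
A point of $X$ is \emph{eccentric} if at least $\lambda_0$ points of $X$ are farther than $1+\eta$ from it. These notions depend only on the stream.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $a$, both values of $g$ meet the size conditions of Lemma~\ref{lem:cross}. The lemmas cited above give worst-case time $\tO(1)$ and space $\tO(h+Nn^{-\alpha^2/10})$. We can thus take $\epsilon_c=\alpha^2/(10a)$.

A point outside $P_t$ can be reported only if a sparse decoder errs. There are $\tO(Tn^2)$ decodings, on vectors that do not depend on the decoders' seeds. We choose $\xi$ in Lemma~\ref{lem:sparse} so that all are correct with probability $1-\delta/N$.

Fix a critical triple. We show that one copy succeeds with probability $\Omega(1/\log N)$. The probability that it is switched off is $O(1/N)$ and can be ignored. The three sets evolve independently of the seeds in items 4 and 5, so those structures see oblivious inputs. If both $y$ and $z$ lie in $C^{\rm out}\cup C^{\rm end}$, then with probability $0.99$ item 5 reports length at least $D_t/(\sqrt2(1+\gamma))>1$. There are three cases.

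\emph{At least $\lambda_0$ points are eccentric.} With probability at least $15/16$, one of them lies in $C^{\rm sam}$. Lemma~\ref{lem:cross} then gives a pair longer than $1$ with probability at least $1/2$.

\emph{We have $|W|<h$.} Lemma~\ref{lem:out} applies to both endpoints. With probability at least $0.6$, both lie in $C^{\rm out}$.

\emph{Neither of the above holds.} By Lemma~\ref{lem:end}, some fixed endpoint, say $z$, lies in $C^{\rm end}$ with probability $\Omega(1/\log N)$. If $|\Far(z)|\ge1000h$, Lemma~\ref{lem:cross} then gives a pair longer than $(1+\gamma)/(1+\eta)>1$ with probability at least $1/2$. Otherwise Lemma~\ref{lem:out} independently puts $y$ in $C^{\rm out}$ with probability at least $0.8$, and item 5 has both endpoints.

With our number of copies, all fail at time $t$ with probability at most $\delta/(2T)$. A union bound over $t$ completes the proof.
\end{proof}

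\section{Fixed filters for an outlying endpoint}\label{sec:filter}

This section is a variant of~\cite[Section~6]{gh}. We classify points by their distance along the axis of the diameter, which shortens the analysis.

\subsection{Algorithm}

Put $\zeta=\gamma/200$ and $\ell_i=4(1+\zeta)^{-i}$ for $1\le i\le J$, where $J$ is the first index with $\ell_J\le0.4$. Stage $i$ has three independent ingredients:
\begin{itemize}
\item a $\kappa_i\times d$ matrix $A_i$ with independent $N(0,1/\kappa_i)$ entries;
\item a uniformly shifted grid of side $\zeta\ell_i/\sqrt{\kappa_i}$, whose cells have diameter $\zeta\ell_i$;
\item a universal hash from cells to $M_i$ buckets, where $M_i$ lies between $(\sqrt{2\pi e}\,(1-4\zeta)/\zeta)^{\kappa_i}$ and twice this number.
\end{itemize}
The value $\varphi(x)$ is the tuple of buckets of the cells containing the points $A_ix$. It has $B=\prod_iM_i$ possible values.

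We take $\kappa_i=\rho^{i-1}\kappa_1$ for a constant square $\rho\ge1+4\zeta^{-2}\ln(5/\zeta)$. Given a parameter $m$, let $\kappa_1$ be the largest square with $(5/\zeta)^{\rho^J\kappa_1}\le m$. For large $m$ we have $\kappa_1=\Theta(\log m)$ and $M_i\le(5/\zeta)^{\kappa_i}$. Hence
\begin{equation}\label{eq:growth}
 B\le m,\qquad M_1\cdots M_{i-1}\le e^{\zeta^2\kappa_i/4}.
\end{equation}

\subsection{Analysis}

\begin{lemma}[Outlier filter]\label{lem:filter}
There is $\alpha\in(0,1]$, depending only on $\gamma$, with the following property for all sufficiently large $m\le N$. The map $\varphi$ can be stored in $\tO(1)$ words and evaluated in $\tO(1)$ time. Fix $y,z$ with $\sqrt2(1+\gamma)^2\le\|y-z\|\le2$, and fix at most $N$ grid points within distance $1+\gamma$ of $y$. With probability at least $0.9$, at most $Nm^{-\alpha}/B$ of them satisfy $\varphi(x)=\varphi(z)$.
\end{lemma}

\begin{proof}
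Let $D=\|y-z\|$ and $u=(z-y)/D$. Write one of the points as $x=z-\ell u+v$ with $v\perp u$. Then $(D-\ell)^2+\|v\|^2\le(1+\gamma)^2$, so $0.4<\ell<4$. Since $\ell^2+(D-\ell)^2\ge D^2/2\ge(1+\gamma)^4$, we get $\ell^2-\|v\|^2\ge2\gamma$. Therefore $\|v\|\le(1-\gamma/16)\ell$. Say that $x$ has class $i$ if $\ell_i\le\ell<(1+\zeta)\ell_i$.

Condition on the vectors $A_iu$, whose norms all lie in $[1-\zeta,1+\zeta]$ with probability $1-o(1)$. The stages remain independent, and $A_iv$ is a centered Gaussian with covariance $(q/\kappa_i)I$, where $q=\|v\|^2$.

\paragraph{Sharing a cell.}
Suppose $\ell\ge\ell_i$, and write $\kappa=\kappa_i$ and $\ell'=(1-2\zeta)\ell_i$. As a function of $A_i(x-z)$, the probability over the shift that $x$ and $z$ share a cell vanishes outside the ball of radius $\zeta\ell_i$. Its integral is the volume of a cell. That ball is at distance at least $\ell'$ from the mean of $A_i(x-z)$. On it, the density of $A_i(x-z)$ is thus at most
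\[
 \Bigl(\frac{\kappa}{2\pi q}\Bigr)^{\kappa/2}e^{-\kappa\ell'^2/(2q)}
 \le\Bigl(\frac{\kappa}{2\pi e\,\ell'^2}\Bigr)^{\kappa/2}.
\]
It follows that
\begin{equation}\label{eq:cell}
 \Pr[\text{same cell at stage }i]\le
 \Bigl(\frac{\zeta}{\sqrt{2\pi e}\,(1-2\zeta)}\Bigr)^{\kappa_i}
 \le\frac{2e^{-2\zeta\kappa_i}}{M_i}.
\end{equation}
If $q=0$, the probability is zero.

\paragraph{Sharing a bucket.}
A \emph{core cell} of stage $i$ is one that meets the ball of radius $(1-6\zeta)\ell_i$ about $A_i(z-\ell_iu)$. A $\kappa$-dimensional ball of radius $R$ has volume at most $(2\pi eR^2/\kappa)^{\kappa/2}$. Hence there are at most $(\sqrt{2\pi e}(1-5\zeta)/\zeta)^{\kappa_i}\le e^{-\zeta\kappa_i}M_i$ core cells. Let $I_i$ be the event that no core cell, other than the cell of $z$, is hashed to the bucket of $z$. All the $I_i$ hold with probability $1-o(1)$.

Let $x$ have class $i$. By Gaussian concentration, $\|A_iv\|\le(1+\zeta)\|v\|$ except with probability $e^{-\zeta^2\kappa_i/2}$. In that event $x$ lies in a core cell, because
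\[
 \|A_i(x-z+\ell_iu)\|\le\bigl(\zeta(1+\zeta)+(1+\zeta)^2(1-\gamma/16)\bigr)\ell_i\le(1-6\zeta)\ell_i .
\]
So the probability that $I_i$ holds and $x$ shares the bucket of $z$ at stage $i$ is at most $3e^{-\zeta^2\kappa_i/2}/M_i$. At each stage $j>i$, inequality \eqref{eq:cell} bounds the probability of sharing a bucket by $3/M_j$. Using \eqref{eq:growth} for the earlier stages,
\[
 \Pr[\text{all $I_j$ hold and }\varphi(x)=\varphi(z)]
 \le\frac{3^Je^{-\zeta^2\kappa_1/4}}{B}\le\frac{m^{-\alpha}}{100B}
\]
for a constant $\alpha>0$. Markov's inequality gives the claim with probability $0.99-o(1)$.

Finally, round the matrices and shifts to $\tO(1)$ bits. The shifts are uniform, so with probability $0.99$ none of the at most $N+1$ relevant points changes cell. The finite-bit procedure is given in~\cite[Appendix~A.2]{gh}.
\end{proof}

\begin{lemma}[Finding an outlier]\label{lem:out}
A set $C^{\rm out}\subseteq P_t$ can be maintained in space $\tO(Nn^{-\alpha^2/10})$ and worst-case time $\tO(1)$. If $(t,y,z)$ is critical and $|\Far(y)|\le1000h$, then $z\in C^{\rm out}$ at time $t$ with probability at least $0.8$. The same holds with $y$ and $z$ exchanged.
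\end{lemma}

\begin{proof}
Take $\varphi$ with $m=\lceil n^{\alpha/10}\rceil$, and put $q=Nm^{-\alpha}/B+1000h$. Let $\chi$ be a universal hash with between $100q$ and $200q$ values. The set $C^{\rm out}$ consists of the exposed points in the isolation table of $f_t$ under $(\varphi,\chi)$. The number of buckets is $O(Nm^{-\alpha}+mh)=O(Nn^{-\alpha^2/10})$.

Apply Lemma~\ref{lem:filter} to $X\setminus\Far(y)$. With probability $0.9$, at most $q$ points of $X$ have the value $\varphi(z)$. With probability $0.99$, the hash $\chi$ separates $z$ from the other such points.
\end{proof}

\section{Checkpoints}\label{sec:check}

Epoch $e$ consists of updates $(e-1)H+1,\dots,eH$. This section describes what is computed at the end of each epoch. The work is scheduled in Section~\ref{sec:endpoint}.

\subsection{Algorithm}

We need a sample with exponentially small tails. Let $(g_1,g_2)$ be a $\Lambda$-wise independent uniform map from the grid to $[n^2]\times[H]$. Let $\pi:[n^2]\to[H]$ be a fully random table. Put
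\[
 S=\{x:g_2(x)=\pi(g_1(x))\}.
\]
Each location lies in $S$ with probability $1/H$.

We keep an ordered list of disjoint \emph{groups} $\Gamma_1,\Gamma_2,\dots\subseteq S$, whose members are called \emph{tags}. A tag may be absent from the current support. Each group $\Gamma$ has a set $\Sigma(\Gamma)$ of times. At the end $\tau$ of an epoch we perform the following \emph{group step}.
\begin{enumerate}
\item Append a group consisting of the points of $S\cap P_\tau$ that belong to no group. Its set of times is $\{\tau\}$. The group may be empty.
\item If there are now $n+1$ groups, choose $i$ to minimize the size of $(\Gamma_i\cup\Gamma_{i+1})\cap P_\tau$. Make this set the new content of $\Gamma_{i+1}$ and delete $\Gamma_i$. Add $\tau$ to the times of $\Gamma_{i+1}$ and of every later group.
\end{enumerate}
Write $U(\Gamma)$ for the union of $\Gamma$ and the groups before it. The copy is switched off if $S$ has more than $n^2\Lambda$ live points or a group has more than $2n\Lambda$ tags. There are thus at most $n^3$ tags.

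\subsection{Analysis}

A group has at most $n$ predecessors when it is created. Each time added to $\Sigma(\Gamma)$ removes one predecessor, so $|\Sigma(\Gamma)|\le n+1$. The set $U(\Gamma)$ never grows, and it changes only at times in $\Sigma(\Gamma)$. A tag removed at such a time is absent at that time. Since $S\cap P_\tau\subseteq U(\Gamma)$ at the creation time $\tau$, we always have
\begin{equation}\label{eq:inv}
 S\cap\bigcap_{\sigma\in\Sigma(\Gamma)}P_\sigma\ \subseteq\ U(\Gamma).
\end{equation}
Also, after the group step at any time $\tau$, the groups cover $S\cap P_\tau$.

\begin{lemma}[A useful checkpoint]\label{lem:check}
Fix a set $W$ of locations. With probability $1-O(1/N)$ the size caps are never exceeded, and the following holds after the group step at every time $\tau$ with $|W\cap P_\tau|\ge N/\sqrt n$. Some group $\Gamma$ meets $W$ and satisfies
\[
 \Bigl|W\cap\bigcap_{\sigma\in\Sigma(\Gamma)}P_\sigma\Bigr|<N/\sqrt n .
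\]
\end{lemma}

\begin{proof}
The map $(g_1,g_2)$ has $N$ values. A given value is taken by $\Lambda$ points of a given $P_\sigma$ with probability at most $1/\Lambda!$. So with probability $1-1/N$ this happens for no value and no time. Fix such a map. For any set $A$ contained in some $P_\sigma$, the count $|A\cap S|$ is now a sum of $n^2$ independent variables in $[0,\Lambda]$, with mean $|A|/H$.

In particular $|S\cap P_\sigma|\le n^2\Lambda$. The $n$ adjacent pairs of groups cover each live tag at most twice, so a merged group has at most $2n\Lambda$ tags. A group created at time $\tau$ lies in $P_\tau\setminus P_{\tau-H}$, which has at most $H$ points. By Chernoff's bound it exceeds $2n\Lambda$ tags with probability at most $2^{-2n}$. This is negligible even after a union bound over $T\le e^\Lambda$ epochs.

Next consider all sets $A=W\cap\bigcap_{\sigma\in\Sigma}P_\sigma$ with $1\le|\Sigma|\le n+1$. There are at most $e^{(n+1)\Lambda}$ of them. If $|A|\ge N/\sqrt n$, then $|A\cap S|$ has mean at least $n^{3/2}$, and
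\[
 \Pr\bigl[|A\cap S|\le n^{3/2}/2\bigr]\le e^{-n^{3/2}/(8\Lambda)} .
\]
Since $\Lambda\le n^{1/10}$, with probability $1-1/N$ every such set of size at least $N/\sqrt n$ contains more than $2n\Lambda$ points of $S$.

If $|W\cap P_\tau|\ge N/\sqrt n$, it follows that some group meets $W$. Let $\Gamma$ be the first one. By \eqref{eq:inv}, the points of $S$ in $W\cap\bigcap_{\sigma\in\Sigma(\Gamma)}P_\sigma$ all belong to $\Gamma$. There are at most $2n\Lambda$ of them, so this set has fewer than $N/\sqrt n$ points.
\end{proof}

\section{Recovering one endpoint}\label{sec:endpoint}

\subsection{Algorithm}

\paragraph{Cells.}
Let $G$ be a sign matrix that distorts a fixed vector with probability at most $n^{-17}$. By Lemma~\ref{lem:jl} it can have $\kappa=O(\eta^{-2}\log n)$ rows, with $\kappa$ a square. The \emph{cell} $w(x)$ is $Gx$ rounded down to the lattice $(\eta/\sqrt\kappa)\mathbb Z^\kappa$, so $\|w(x)-Gx\|\le\eta$. By volume, a ball of radius $3$ contains at most $(17/\eta)^\kappa\le n^{a_1}$ lattice points, for an integer $a_1$ depending only on $\eta$.

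Define an independent matrix $G'$ and its rounding $w'$ in the same way, with distortion probability at most $n^{-a_1-17}$. For a tag $s$, we use three notions.
\begin{itemize}
\item $\Shell(s)$ is the set of cells whose distance from $Gs$ lies in $[1+10\eta,3]$.
\item A point $x$ \emph{passes the test for $s$} if $\|w'(x)-G's\|\le1+4\eta$.
\item $R(s)$ is the set of points that pass the test for $s$ and have $w(x)\in\Shell(s)$.
\end{itemize}
For a set $U$ of tags, write $R(U)=\bigcup_{s\in U}R(s)$.

Suppose $x\in R(s)$ and neither matrix distorts $x-s$. Then $(1+\eta)\|x-s\|\ge1+9\eta$ and $(1-\eta)\|x-s\|\le1+5\eta$. These are incompatible for $\eta<1/7$. Hence, for all fixed $x$ and $s$,
\begin{equation}\label{eq:rare}
 \Pr[x\in R(s)]\le2n^{-17}.
\end{equation}

\paragraph{Buckets.}
Take the filter $\varphi$ with $m=\lceil n^{1/4}\rceil$, and let $B_1\le m$ be its number of values. At the start, choose $\lambda$ uniformly among the powers of two in $[\lambda_0,N/n^{12}]$. It is a guess for the load of one cell. Let $B_2$ be the least power of two with $B_2\ge h/(B_1\lambda)$, and note that
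\begin{equation}\label{eq:B2}
 B_2\ge N/(n\lambda)\ge1.
\end{equation}
Let $\chi$ be a universal hash from cells to $B_2$ values, and let $\chi'$ be a universal hash from locations to $2^{14}\lambda$ values. The map
\[
 \psi(x)=\bigl(\varphi(x),\ \chi(w(x)),\ \chi'(x)\bigr)
\]
has $O(h)$ values. We also keep a rate-$(128/\lambda)$ sample $S'$.

\paragraph{Lists and regions.}
When a group $\Gamma$ is appended at time $\tau$, before any merge, it receives a permanent list of cells:
\[
 \List(\Gamma)=
 \begin{cases}
 \bigcup_{s\in U(\Gamma)}\Shell(s),&\lambda=\lambda_0,\\[2pt]
 \{w(x):x\in S'\cap P_\tau\cap R(U(\Gamma))\},&\lambda>\lambda_0.
 \end{cases}
\]
A list with more than $B_2/n^{10}$ cells is replaced by the empty list. The points that collide with the list from outside it form the set
\[
 Q(\Gamma)=\{x:\ w(x)\notin\List(\Gamma),\ \chi(w(x))\in\chi(\List(\Gamma))\}.
\]
The \emph{region} $\Reg(\Gamma)$ is the union of $R(\Gamma')\cup Q(\Gamma')$ over $\Gamma$ and all groups $\Gamma'$ before it. Regions are nested along the list of groups. The region of a given group never grows, and it changes only at times in $\Sigma(\Gamma)$.

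\paragraph{Records.}
Put $b=N/n^6$. Suppose the epochs up to $e$ have been processed. For consecutive times $\sigma<\sigma'$ in $\Sigma(\Gamma)\cup\{eH\}$, the group $\Gamma$ holds a capacity-$b$ sketch of $f_{\sigma'}-f_\sigma$, restricted to its region during that interval. All sketches in a copy use the same seed, so they can be added.

The updates of epoch $e$ are buffered. The following job is spread over epoch $e+1$. It starts from the groups as they stand after the group step at time $(e-1)H$.
\begin{enumerate}
\item Add each buffered update to the last sketch of every group whose region contains its point.
\item Decode the sketches of each group $\Gamma$. If none fails, summing them gives $f_{eH}(x)-f_\sigma(x)$ for all $x\in\Reg(\Gamma)$ and $\sigma\in\Sigma(\Gamma)$. Let $K_e(x)$ be the largest value obtained for $x$ over all groups and times, or zero if none is positive.
\item Apply the buffered updates to the live parts of $S$ and $S'$. Perform the group step at time $eH$, and open a new sketch for each group that gained this time.
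\item Add $K_e$ to the counters $k_e$ described next.
\end{enumerate}
If the decoders are correct, then $0\le K_e\le f_{eH}$. Moreover, $K_e(x)=f_{eH}(x)$ whenever $x$ lies in the region of a successfully decoded group and is absent at one of its times.

\paragraph{Counters and candidates.}
At time $eH$ we open an empty dictionary $k_e$, whose missing entries count as zero. Every update in epochs $e+1$ and $e+2$ is added to it at once. It is erased entry by entry during epoch $e+3$, while its remaining entries continue to receive updates. Thus $k_e\le f_t$ at all times. During epoch $e+2$,
\begin{equation}\label{eq:counter}
 k_e=K_e+f_t-f_{eH}.
\end{equation}
Let $k(x)$ be the maximum of zero and the existing counters $k_e(x)$. We maintain the isolation table of the \emph{residual} $f_t-k\ge0$ under $\psi$. The set $C^{\rm end}$ consists of the exposed points and the support of $k$.

\subsection{Analysis}

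\begin{lemma}[One endpoint]\label{lem:end}
This structure uses space $\tO(h)$ and worst-case update time $\tO(1)$. Unless a decoder errs, $C^{\rm end}\subseteq P_t$ at all times. Suppose $(t,y,z)$ is critical, $|W|\ge h$, and fewer than $\lambda_0$ points are eccentric. Then, with probability $\Omega(1/\log N)$, the set $C^{\rm end}$ contains $y$ or $z$ at time $t$.
\end{lemma}

\begin{proof}
\emph{Resources.}
In step 1 we first build lookup tables that return the first group whose region contains a given point. Membership in $R(\Gamma)$ depends only on $(w(x),w'(x))$. We enumerate the relevant pairs of lattice points for each tag. Membership in $Q(\Gamma)$ depends only on $w(x)$. We tabulate it by $w(x)$ for cells that occur in some list, and by $\chi(w(x))$ for all other cells.

These tables, the table $\pi$, the live parts of $S$ and $S'$, and the new list can all be computed in time $\tO(H+n^{a_2})$. Here $a_2$ depends only on $\eta$, so $n^{a_2}\le H$ for large $a$. Each buffered update is added to one temporary sketch, that of its first group. Since regions are nested, prefix sums of these $n$ sketches finish step 1 in time $\tO(nb)$.

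There are $O(n^2)$ sketches in total. Step 2 takes time $\tO(n^3b)$, and $K_e$ has $O(n^2b)$ entries. The whole job therefore takes $\tO(H)$ time and space. At most three counter dictionaries exist at once, each with $O(H)$ entries. Each change of a counter affects one bucket of the isolation table. This proves the resource bounds. The inclusion $C^{\rm end}\subseteq P_t$ follows from $0\le k\le f_t$.

\emph{The checkpoint.}
Let $t$ lie in epoch $e+2$. Since $t\ge|W|\ge h>3H$, we have $e\ge2$. Also $|W\cap P_{(e-1)H}|\ge h-3H\ge N/\sqrt n$. With probability $1-o(1)$, Lemma~\ref{lem:check} supplies a group $\Gamma$ at time $(e-1)H$ and a tag $s\in\Gamma\cap W$. The sample $S$ contains an eccentric point with probability at most $\lambda_0/H=o(1)$. Fix $S$ so that $\Gamma$ and $s$ exist and $s$ is not eccentric. This fixes the entire history of the groups. By symmetry, assume $s\in\Far(z)$.

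Let $\Sigma=\Sigma(\Gamma)$ at time $(e-1)H$, and let $\tau$ be the creation time of $\Gamma$. Let $U_0$ be the set $U(\Gamma)$ at creation, so that $s\in U_0$. Define the \emph{old} points by
\[
 F=X\cap\bigcap_{\sigma\in\Sigma}P_\sigma\ \subseteq P_\tau .
\]
Then $|F\cap W|<N/\sqrt n$. All other old points are within $1+\gamma$ of $y$.

\emph{The projections.}
The following events depend only on $G$, $G'$ and $\varphi$. They hold together with probability at least $0.8$.
\begin{enumerate}
\item[(a)] \emph{The cell $w(z)$ lies in $\Shell(s)$.} We have $1+13\eta<\|z-s\|<2$. If $G$ does not distort $z-s$, then $\|w(z)-Gs\|$ lies between $(1+13\eta)(1-\eta)-\eta\ge1+10\eta$ and $3$.
\item[(b)] \emph{At most $2\lambda_0$ points of $X$ fail the test for $s$.} Fewer than $\lambda_0$ points are farther than $1+\eta$ from $s$. Any other point $x$ passes unless $G'$ distorts $x-s$, because $(1+\eta)^2+\eta\le1+4\eta$. The expected number of distorted points is at most $\lambda_0/n^3$.
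\item[(c)] \emph{The sum of $|P_\sigma\cap R(U_0)|$ over $\sigma\in\Sigma\cup\{eH\}$ is at most $N/n^{12}$.} By \eqref{eq:rare}, its expectation is at most $(n+2)\cdot N\cdot n^3\cdot2n^{-17}$.
\item[(d)] \emph{At most $h/B_1$ old points have $\varphi(x)=\varphi(z)$.} With probability $0.9$, Lemma~\ref{lem:filter} applied to $F\setminus W$ bounds their number by $Nn^{-\alpha/4}/B_1+N/\sqrt n\le h/B_1$.
\end{enumerate}
Fix $G,G',\varphi$ with these properties.

\emph{The guess and the list.}
Let $\mu$ be the number of points of $P_\tau\cap R(U_0)$ in the cell $w(z)$. By (c), $\mu\le N/n^{12}$. With probability at least $1/\log_2N$, the guess $\lambda$ is the least allowed value that is at least $\mu$. Condition on this event. We claim that $w(z)\in\List(\Gamma)$ with probability at least $0.98$.

If $\lambda=\lambda_0$, the list contains $w(z)$ by (a). It is not discarded, because its size is at most $n^{3+a_1}\le B_2/n^{10}$ by \eqref{eq:B2}. If $\lambda>\lambda_0$, then $\mu>\lambda/2$, and $S'$ misses these $\mu$ points with probability at most $1/64$. By (c) and \eqref{eq:B2}, the expected size of the list is at most $128N/(\lambda n^{12})\le128B_2/n^{11}$. So it is discarded with probability at most $128/n$. This proves the claim. Fix such an $S'$, which fixes all lists.

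\emph{The hash of the cells.}
The following events depend only on $\chi$. They hold together with probability at least $0.98$.
\begin{enumerate}
\item[(e)] \emph{No other cell of $\List(\Gamma)$ has the hash value of $w(z)$.} This fails with probability at most $n^{-10}$.
\item[(f)] \emph{Every vector sketched by $\Gamma$ in job $e$ has at most $b$ nonzero entries.} Its support lies in $\bigcup_{\sigma\in\Sigma\cup\{eH\}}P_\sigma$ and in the region of $\Gamma$ at creation. That region is the union of $R(U_0)$ and at most $n+1$ sets $Q(\Gamma')$. Each of the latter contains a fixed point with probability at most $n^{-10}$, so together they contribute at most $2N/n^8$ points in expectation. Markov's inequality and (c) give the bound.
\item[(g)] \emph{At most $100\lambda$ old points have $\varphi(x)=\varphi(z)$, $w(x)\ne w(z)$ and $\chi(w(x))=\chi(w(z))$.} By (d), their expected number is at most $h/(B_1B_2)\le\lambda$.
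\end{enumerate}

\emph{Isolation.}
By (f), job $e$ decodes all sketches of $\Gamma$, apart from the negligible event of a decoder error. Consider a point $x\in X$ that agrees with $z$ in the first two coordinates of $\psi$. By (b), at most $2\lambda$ such points fail the test for $s$. Suppose that $x$ passes it.

If $x$ is old and $w(x)\ne w(z)$, it is one of the at most $100\lambda$ points in (g). If $x$ is old and $w(x)=w(z)$, then $x\in P_\tau\cap R(s)$ by (a). There are at most $\mu\le\lambda$ such points.

Now suppose $x$ is not old. If $w(x)=w(z)$, then $x\in R(s)$. Otherwise (e) gives $w(x)\notin\List(\Gamma)$, and so $x\in Q(\Gamma)$. In both cases $x\in\Reg(\Gamma)$. As $x$ is absent at some time in $\Sigma$, we have $K_e(x)=f_{eH}(x)$. By \eqref{eq:counter}, $k(x)=f_t(x)$, so $x$ is not in the support of the residual.

At most $103\lambda$ points of the residual therefore agree with $z$ in the first two coordinates. This set does not depend on $\chi'$. With probability at least $0.99$, the hash $\chi'$ separates $z$ from all its other members. Then either $k(z)>0$ or $z$ is exposed, and in both cases $z\in C^{\rm end}$.
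\end{proof}

\section{Comparing candidates with a sample}\label{sec:cross}

An endpoint may be recovered alone. We then need a partner at nearly the largest sampled distance, since another loss of $\sqrt2$ would be too much.

\subsection{Algorithm}

Let $C$ be a stored set of $\tO(g)$ grid points that changes by $\tO(1)$ points per update. Take a rate-$p$ sample with $1/(200g)\le p\le1/(100g)$, and divide time into blocks of $g$ updates.

Each block boundary $\tau$ starts a job that is spread over the next block. The job replays the preceding block on a private copy of the sample to obtain its live points at time $\tau$. It builds the lookup of Lemma~\ref{lem:lookup} for these points. It then scans $C$, queries each member, and puts the member and its reply in a heap ordered by their distance. Once the scan has begun, every change of $C$ is applied to the heap immediately.

The top of this heap is reported during the following block, and the heap is erased in the block after that. The heap becomes void if any update after $\tau$ concerns a location selected by the sample hash.

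\subsection{Analysis}

\begin{lemma}[Cross pairs]\label{lem:cross}
There is $\beta<1$, depending only on $\eta$, such that for $N^\beta\le g\le N$ this structure uses space $\tO(g)$ and worst-case time $\tO(1)$. Every reported pair lies in $C\times P_t$. Suppose $C$ evolves independently of the structure's seeds. If at a fixed time $t$ some $x\in C$ is farther than $\varrho$ from at least $1000g$ points of $P_t$, then with probability at least $1/2$ the reported pair is longer than $\varrho/(1+\eta)$.
\end{lemma}

\begin{proof}
Take $\beta=B/(B+1)$ with $B$ from Lemma~\ref{lem:lookup}. The lookup costs $\tO((N/g)^B)\le\tO(g)$, and the scan also costs $\tO(g)$. If a heap is not void, its frozen sample equals the current live sample. This gives the resource bounds and the validity of the pair.

Since $t\ge1000g$, some heap is in service. At most $2g$ updates have occurred since its boundary, so it is void with probability at most $1/50$. The sample misses all points farther than $\varrho$ from $x$ with probability at most $1/5$. The lookup fails on $x$ with probability at most $1/100$. Outside these events and a violation of the sample cap, the entry of $x$ is longer than $\varrho/(1+\eta)$.
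\end{proof}

\section{An explicit exponent on short streams}

On a short stream we can store the exceptional arrivals directly. We use the Gaussian directions of~\cite{indyk} in place of cells.

\subsection{Algorithm}

Choose $c'\in(\sqrt2,c)$ with $1/(c'^2-1)<1/(c^2-1)+\varepsilon$, and put $k=\lceil T^{1/(c^2-1)+\varepsilon}\rceil$. If $k\ge N$, we store the support. Otherwise let $m$ be a power of two within a factor two of $\sqrt{N/k}$, and put $q=C\Lambda m$. We run $O(\log(1/\delta))$ copies at each scale of a geometric sequence, so that $c'\le D_t\le c$ in the units of some scale.

A copy draws standard Gaussian vectors $g_1,\dots,g_k$. Choose $\theta=(1-o(1))\sqrt{2\ln k}$ with $\Pr[N(0,1)\ge\theta]\ge5/k$. Call two points \emph{split} if $\|x-x'\|\le1$ and $|\langle g_i,x-x'\rangle|\ge c'\theta-2$ for some $i$. For large $T$, a fixed pair is split with probability at most
\begin{equation}\label{eq:split}
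 2k\,e^{-(c'\theta-2)^2/2}=k^{1-c'^2+o(1)}\le1/T .
\end{equation}
Rounding the $g_i$ to $\tO(1)$ bits affects only the additive constant $2$. The copy maintains three things.
\begin{enumerate}
\item A rate-$(1/m)$ sample.
\item For each $i$ and each residue $j$ modulo $\Lambda$, a capacity-$2q$ sketch of $f_t$ restricted to the points with $\lfloor\langle g_i,x\rangle\rfloor\equiv j$.
\item A dictionary $E\le f_t$. An insertion of $x$ increments $E(x)$ if $x$ is split from a live sample point. A deletion of $x$ decrements $E(x)$ if it is positive.
\end{enumerate}
By \eqref{eq:split}, the expected number of increments is $O(N/m)$. We switch the copy off if their number exceeds $100$ times this bound. At a query we subtract $E$ from the sketches and decode them. The \emph{known} points are the decoded points, the support of $E$, and the live sample. We return their farthest pair.

\subsection{Analysis}

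\begin{proof}[Proof of Theorem~\ref{thm:short}]
The space is $\tO(km+N/m)=\tO(\sqrt{Nk})$. Take the decoder errors small enough to contribute at most $\delta/2$ in total. It remains to show that, at the right scale, one copy finds a pair longer than $1$ with constant probability.

Let $y,z$ be a diameter pair of $X=P_t$. With probability at least $0.9$, the following hold.
\begin{itemize}
\item Some $i$ satisfies $\langle g_i,z-y\rangle\ge c'\theta$.
\item For every direction, the projections of $X$ lie in an interval of length less than $\Lambda-1$.
\item At most $100$ points of $X$ are split from $y$, and at most $100$ from $z$. This follows from \eqref{eq:split} and $N\le T$.
\end{itemize}
Fix these directions and such an $i$. Let $Y$ and $Z$ be the parts of $X$ in the sketches of $y$ and $z$ for direction $i$. Each lies in a single slab of width one. Hence a point of $Y$ and a point of $Z$ are either split or more than $1$ apart.

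Order $X$ by the last time each point entered the support. With probability $1-o(1)$, the sample meets each of the following sets that has at least $q$ points: the first $q$ points of $Y\cup Z$, and, for each $x\in X$, the points of $X$ farther than $1$ from $x$.

Suppose that no two known points are more than $1$ apart. Then every known point is farther than $1$ from fewer than $q$ points of $X$. If $|Y\cup Z|<q$, both $y$ and $z$ are known, a contradiction. Otherwise let $s$ be the first sampled point of $Y\cup Z$. By symmetry, assume $s\in Y$.

Fewer than $q$ points of $Z$ precede $s$, and fewer than $q$ are farther than $1$ from $s$. Any other $x\in Z$ is split from $s$, and $s$ has been live ever since $x$ last entered the support. Hence $E(x)=f_t(x)$. After subtracting $E$, the sketch of $Z$ has fewer than $2q$ points, so $z$ is known.

Now fewer than $q$ points of $Y$ are farther than $1$ from $z$, and the others are split from $z$. Thus $|Y|\le q+100\le2q$, so $y$ is known as well. This contradicts $\|y-z\|>1$.
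\end{proof}

\section{A lower bound for linear sketches}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $m=\lfloor N/2\rfloor$. Choose $0<\nu<1/4$ with $c^2(3+6\nu)<9$, and let $d=\lceil C\nu^{-2}\log N\rceil$ and $\Delta=100d+2$.

\paragraph{The instances.}
Draw $o$ uniformly from $\{1,\dots,100d\}^d$ and $u$ uniformly from $\{\pm1\}^d$, and put $o'=o-u$. For a bit $\omega$, construct a set $V_\omega$ as follows. Draw a uniform index $i\in[m]$, uniform sign vectors $v_1,\dots,v_m$ and fair bits $b_1,\dots,b_m$. Overwrite $v_i$ by $u$ and $b_i$ by $\omega$. Let $V_\omega=\{o+v_j:b_j=1\}$. With the same $o$ and $u$ and fresh other choices, construct $V'_\omega=\{o'-v'_j:b'_j=1\}$ in the same way.

By Hoeffding's inequality, with probability $0.99$ the $2m-1$ sign vectors involved have pairwise inner products at most $\nu d$ in absolute value. Then the two sets are disjoint. For $\omega=0$, every difference has the form $v_j-v_l$, $v'_j-v'_l$ or $\pm(u+v_j+v'_l)$, with $u$ not among the $v$'s. The squared diameter of the union is therefore at most $(3+6\nu)d$. For $\omega=1$, the union contains $o+u$ and $o-2u$, whose squared distance is $9d$.

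Let $M_\omega$ and $M'_\omega$ be the sketches of the two sets. Their sum is the sketch of the union, and a factor-$c$ estimate distinguishes the two cases. The total variation distance between $(A,M_0,M'_0)$ and $(A,M_1,M'_1)$ is thus at least $1-2(0.1+0.01)=0.78$.

\paragraph{Information in one half.}
If $\omega$ is a fair bit, then $v_1,\dots,v_m$ and $b_1,\dots,b_m$ are uniform and independent of $(A,o,i)$, and $u=v_i$. The sketch $M$ is determined by $A$, $o$, the vectors and the bits. Therefore
\[
 I(M;b_i\mid A,o,u)\le\frac1m\sum_{j=1}^mI(M;b_j\mid A,o,v_1,\dots,v_m)\le\frac sm .
\]
By Pinsker's inequality, the distance between the laws of $M_0$ and $M_1$ given $(A,o,u)$ is at most $\sqrt{2s/m}$ on average.

The law of $(o',u)$ is within total variation distance $0.01$ of the law of $(o,u)$. The same argument thus bounds the average distance between $M'_0$ and $M'_1$ by $\sqrt{2s/m}+0.01$. Given $(A,o,u)$ and $\omega$, the two sketches are independent, so their joint distance is at most the sum of these bounds. We obtain
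\[
 0.78\le2\sqrt{2s/m}+0.01,
\]
and hence $s\ge0.07m$.
\end{proof}

\end{document}
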